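\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\cut{\setminus\!\setminus}
\newcommand\tw{\mathbin{\widetilde{*}}}
\DeclareMathOperator{\ess}{ess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{T:Main}{Theorem \ref{T:Main}}
\newtheorem*{T:Sharp}{Theorem \ref{T:Sharp}}
\newtheorem*{C:Question}{Corollary \ref{C:Question}}
\newtheorem*{C:Gap}{Corollary \ref{C:Gap}}
\newtheorem*{T:NoUpper}{Theorem \ref{T:NoUpper}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{How much essence survives a twisted Murasugi sum?}
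\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kindred proved that the essence of a Murasugi sum of $\pi_1$-essential spanning surfaces is at least the smaller essence $n$ of the two factors. We find the optimal form of this inequality for all twisted Murasugi sums. A sum of diameter $d$ has essence at least $n$ if $n\geq 2d+2$, and at least $\max\{0,2(n-d-2)\}$ otherwise. Ordinary sums are the case $d=0$. The bound is attained in $S^3$ for every $d\geq0$ and $n\geq2$. It holds in every 3-manifold, and it answers a question of Kindred.
\end{abstract}

\maketitle

\section{Introduction}

Gabai showed for Seifert surfaces, and Ozawa for all spanning surfaces, that a Murasugi sum of $\pi_1$-essential surfaces is $\pi_1$-essential \cite{gabai,ozawa}. Kindred made this quantitative \cite{essence}. He considered the disks in $S^3$-cut-along-$F$ whose boundaries are homotopically nontrivial in $F$, and defined the {\it essence} $\ess(F)$ to be the least number of times that such a disk meets the link $\partial F$. Thus $F$ is $\pi_1$-essential exactly when $\ess(F)\geq2$. His main theorem \cite[Theorem 4.1]{essence} says that a Murasugi sum $F=F_0*F_1$ of $\pi_1$-essential surfaces satisfies
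\begin{equation}\label{E:Kindred}
\ess(F)\geq n,\qquad\text{where }n=\min\{\ess(F_0),\ess(F_1)\}.
\end{equation}

Kindred also introduced {\it twisted} Murasugi sums $F_0\tw F_1$, in which the gluing disk is a tree of flat disks joined by half twists. Such a sum has a {\it diameter} $d$, the diameter of the tree, and a {\it complexity} $2r$, the number of points where the link crosses the summing sphere. Ordinary sums have $d=0$ and arbitrary $r$. He proved (\ref{E:Kindred}) for twisted sums under two assumptions: that $n\geq2r$, and that $2r$ equals the $\partial$-contractible essence $\ess_c(F)$ \cite[Theorem 5.15]{essence}. He showed that (\ref{E:Kindred}) fails for some twisted sums, and asked whether $n\geq 2r$ can be relaxed to $n\geq2r-2$ \cite[Remark 5.16 and Question 5.17]{essence}.

Our main result says exactly how much twisting (\ref{E:Kindred}) tolerates, and what replaces it beyond that point.

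\begin{T:Main}
Let $F=F_0\tw F_1$ be a twisted Murasugi sum of diameter $d$ in any 3-manifold, and let $n=\min_{i}\ess(F_i)$. Then
\[\ess(F)\geq\begin{cases}n&\text{if }n\geq2d+2,\\ \max\{0,\,2(n-d-2)\}&\text{if }n\leq2d+1.\end{cases}\]
\end{T:Main}

\begin{T:Sharp}
For all $d\geq0$ and $n\geq2$, equality holds in Theorem \ref{T:Main} for some twisted Murasugi sum in $S^3$ of diameter $d$ with $\ess(F_0)=\ess(F_1)=n$.
\end{T:Sharp}

The case $d=0$ of Theorem \ref{T:Main} is (\ref{E:Kindred}), together with its extension to other 3-manifolds in \cite[Theorem 6.5]{essence}. For $d\geq1$ the optimal bound jumps: it is $n$ at $n=2d+2$, but $n-3$ at $n=2d+1$. We also obtain the sharp twisted form of the Gabai--Ozawa theorem. If $d\geq1$, then $n\geq d+3$ forces $F$ to be $\pi_1$-essential, whereas $n=d+2$ does not even force it to be $\pi_1$-injective.

The proof applies to a more general gluing, which we call a {\it disk sum} (Definition \ref{D:DiskSum} and Theorem \ref{T:Disk}). In that generality it also answers Kindred's question, with no assumption on $\ess_c(F)$:

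\begin{C:Question}
If $F=F_0\tw F_1$ is a twisted Murasugi sum of $\pi_1$-essential surfaces with complexity $2r$, and $n=\min_i\ess(F_i)\geq2r-2$, then $\ess(F)\geq n$.
\end{C:Question}

These bounds come from a decomposition of the caps of $F$ into singular caps of the factors (Theorem \ref{T:Decompose}; see \S\ref{S:Background} for the terminology). The decomposition strengthens (\ref{E:Kindred}) for ordinary sums as well:

\begin{C:Gap}
Let $F=F_0*F_1$ be a Murasugi sum with $n=\min_i\ess(F_i)\geq2$. If a $\partial$-essential cap for $F$ has complexity $k<2n-2$, then its boundary is freely homotopic in $F$ to a singular cap for $F_0$ or $F_1$ of complexity at most $k$.
\end{C:Gap}

On the other hand, (\ref{E:Kindred}) has no companion upper bound:

\begin{T:NoUpper}
For all integers $k\geq n\geq2$ there is a Murasugi sum $F=F_0*F_1$ in $S^3$ with $\ess(F_0)=\ess(F_1)=n$ and $\ess(F)=k$.
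\end{T:NoUpper}

The plan of cutting a disk along the summing sphere and counting over the pieces is due to Ozawa and Kindred \cite{ozawa,essence}; it has a 4-dimensional version in \cite{solids}. What we add is a way to control, in the universal cover of $F$, the pieces whose boundaries are contractible in $F$. We treat only algebraic essence, since geometric essentiality is not preserved even by ordinary sums \cite{natural}.

In \S\ref{S:Background}, we recall the definitions and show that essence can be computed with singular caps. In \S\ref{S:Disk}, we introduce disk sums. We prove the lower bounds in \S\ref{S:Main} and construct the examples in \S\ref{S:Sharp}.

\section{Background}\label{S:Background}

\subsection{Caps and essence}

\begin{convention}
Throughout, $M$ is a compact connected 3-manifold, possibly nonorientable or with boundary. A {\bf spanning surface} is a compact surface $F$ in the interior of $M$ with no closed components, and $L=\partial F$.
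\end{convention}

\begin{notation}
Write $M\cut F$ for $M$ cut along $F$, and $\Sigma_F$ for the closed surface in $\partial(M\cut F)$ that comes from $F$. Regluing gives the {\bf fold} $h:\Sigma_F\to F$, which is two-to-one over the interior of $F$ and one-to-one over $L$. We regard $L$ as a subset of $\Sigma_F$. The {\bf complexity} $|\gamma|$ of a path or loop $\gamma$ in $\Sigma_F$, transverse to $L$, is the number of times it crosses $L$.
\end{notation}

\begin{definition}[\cite{essence}]
A {\bf cap} for $F$ is a compressing disk $D$ for $\Sigma_F$ in $M\cut F$. Its complexity is $|\partial D|$. It is {\bf $\boldsymbol\partial$-essential} if $h(\partial D)$ is not null-homotopic in $F$. The {\bf essence} $\ess(F)$ is the least complexity of a $\partial$-essential cap, or $\infty$ if there is none. The least complexity among the other caps is $\ess_c(F)$.
\end{definition}

\subsection{Singular caps}

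\begin{definition}
A {\bf singular cap} for $F$ is a loop $\gamma$ in $\Sigma_F$ that is null-homotopic in $M\cut F$. It is $\partial$-essential if $h\gamma$ is not null-homotopic in $F$.
\end{definition}

The next lemma is a form of the loop theorem that keeps track of complexity. The shortest-loop argument goes back to Maskit and to Meeks and Yau \cite{maskit,my}. We include it for completeness.

\begin{lemma}\label{L:Loop}
Every $\partial$-essential singular cap $\gamma$ for $F$ satisfies $|\gamma|\geq\ess(F)$.
\end{lemma}

\begin{proof}
Give $\Sigma_F$ a Riemannian metric in which $L$ is the core of a flat interval bundle with fibers of length $R$. Arrange that $\gamma$ meets this bundle in $|\gamma|$ fibers, and stretch the fibers until $\gamma$ has length less than $(|\gamma|+1)R$. Let $\sigma$ be a shortest $\partial$-essential singular cap. It is a closed geodesic. Either it runs parallel to $L$ inside the bundle, or each crossing with $L$ costs it length at least $R$, in which case $|\sigma|\leq|\gamma|$.

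The lifts of $\sigma$ to the boundary of the universal cover of $M\cut F$ are closed. They are simple, since otherwise $\sigma$ would split into two shorter singular caps, one of them $\partial$-essential.

Suppose that two lifts cross. Loops in the boundary of a simply connected 3-manifold have even intersection number, so they cross at two points $x\neq y$. Write the lifts as $a\cup b$ and $a'\cup b'$, where all four paths run from $x$ to $y$. Write $a\sim b$ if the images of $a$ and $b$ in $F$ are homotopic rel endpoints. We know that $a\not\sim b$ and $a'\not\sim b'$. If $a\sim a'$ or $b\sim b'$, it follows that $a\not\sim b'$ and $b\not\sim a'$. So, after possibly exchanging $a'$ with $b'$, both $a\cup a'$ and $b\cup b'$ project to $\partial$-essential singular caps. Rounding the corners of the shorter one contradicts the choice of $\sigma$.

Hence $\sigma$ covers a simple closed geodesic $\sigma_0$. The loop theorem \cite[Chapter 4]{hempel}, applied to a neighborhood of $\sigma_0$, gives an embedded disk $D$ whose boundary is the core of this neighborhood if it is an annulus, and its boundary if it is a M\"obius band. In the second case $\sigma$ covers $\sigma_0$ with even degree, since null-homotopic loops preserve orientation. Thus we can take $|\partial D|\leq|\gamma|$; if $\sigma$ is parallel to $L$, we can take $|\partial D|=0$. Finally, $D$ is $\partial$-essential because $\pi_1(F)$ is torsion-free.
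\end{proof}

\subsection{Twisted Murasugi sum}

The following restates \cite[Definition 5.4]{essence}.

\begin{definition}\label{D:Twisted}
Let $Q\subset M$ be a separating sphere whose neighborhood $Q\times[-1,1]$ meets $F$ in a disk $U$ of the following form. The set $U\cap Q$ is a {\bf pinched disk}: a union of disks that touch at {\bf pinch points} in the pattern of a tree $T_U$. The rest of $U$ consists of vertical strips running up or down from the boundary of the pinched disk. The direction changes at $2r\geq2$ points, where $L$ crosses $Q$. At each pinch point an upward and a downward strip cross, so that $U$ makes a half twist.

Let $F_0$ be the union of $U$ with the part of $F$ above $Q$, and $F_1$ its union with the part below. Each $F_i$ is viewed in the corresponding summand of $M=M_0\#M_1$. Then $F=F_0\tw F_1$ is a {\bf twisted Murasugi sum} of {\bf complexity} $2r$, and its {\bf diameter} is the diameter of $T_U$. If there are no pinch points, it is an ordinary {\bf Murasugi sum} $F_0*F_1$.
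\end{definition}

Kindred isotopes $U$ to minimize the number of pinch points. We allow any position of the above form, so our lower bounds apply in particular to his.

\section{Disk sums}\label{S:Disk}

\subsection{Definition and width}

\begin{definition}\label{D:DiskSum}
Let $U\subset F$ be a disk that meets $L$ in $2r\geq2$ points of $\partial U$, its {\bf corners}. These cut $\partial U$ into {\bf sides}. The surface $\Sigma_U$ is a sphere with equator $\partial U$. Suppose that $V$ is a properly embedded separating disk in $M\cut U$ which misses $F\setminus U$, and whose boundary $\kappa\subset\Sigma_U$ crosses the equator at each corner and meets it nowhere else.

Let $N_0$ and $N_1$ be the two parts into which $V$ cuts $M\cut U$. Let $A_i$ be the closure of the part of $F\setminus U$ in $N_i$, and put $F_i=U\cup A_i$. View $F_i$ in the manifold $M_i$ obtained from $M$ by replacing $N_{1-i}$ with a ball. Then $F$ is a {\bf disk sum} of $F_0$ and $F_1$.
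\end{definition}

\begin{notation}\label{N:Sum}
The circle $\kappa$ cuts $\Sigma_U$ into two disks $W_i=\Sigma_U\cap N_i$. The sides lie alternately in $W_0$ and $W_1$. We call those in $W_i$ the {\bf $i$-sides}; they are the arcs along which $A_i$ is attached.

The disk $V$ also cuts $M\cut F$ into two parts $X_i\subset N_i$, and $\kappa$ cuts $\Sigma_F$ into two parts $S_i\subset\partial X_i$. Then
\begin{equation}\label{E:Factor}
M_i\cut F_i=X_i\cup_VB,\qquad\Sigma_{F_i}=S_i\cup_\kappa W_{1-i},
\end{equation}
where $B$ is a ball with boundary $V\cup W_{1-i}$. The link $\partial F_i$ agrees with $L$ in $S_i$, and meets $W_{1-i}$ in the $(1-i)$-sides.
\end{notation}

\begin{definition}
The corners cut $\kappa$ into open arcs, called {\bf ports}. For ports $p$ and $q$, let $\delta_i(p,q)$ be the number of $i$-sides that separate $p$ from $q$ in $W_i$. The {\bf width} of the sum is the largest of the numbers $\delta_0(p,q)$ and $\delta_1(p,q)$.
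\end{definition}

Thus $\delta_i$ is the distance in the tree $T_i$ dual to the $i$-sides in $W_i$, and the width is the larger of the diameters of $T_0$ and $T_1$. A leaf of $T_i$ is a {\bf bigon} of $W_i$, bounded by one port and one side.

\begin{prop}\label{P:Width}
A twisted Murasugi sum of complexity $2r$ and diameter $d$ is a disk sum of width at most $\min\{r,d+2\}$.
\end{prop}

\begin{proof}
Taper the vertical strips so that $U$ meets $L$ only in the $2r$ points of $L\cap Q$. This changes the factors by an isotopy. Let $V$ be $Q$ cut along the pinched disk. We obtain a disk sum in which $W_0$ is the part of $\Sigma_U$ above $Q$, and the $0$-sides are the top edges of the upward strips. There are $r$ of these, so $\delta_0\leq r$.

From any port, a path in $W_0$ reaches the top of a flat disk by climbing over at most one strip. It can pass from the top of one flat disk to the top of a neighbor by climbing over the upward strip at their pinch point. Hence $\delta_0\leq1+d+1$. The same holds for $\delta_1$.
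\end{proof}

\begin{lemma}\label{L:Ports}
Suppose the width is at most $w$, where $w\geq2$. If $\delta_i(p,q)=w$, then $p$ and $q$ lie on bigons of $W_i$ that are cut off by different sides. Moreover, $\delta_0(p,q)+\delta_1(p,q)\leq2w-2$ for all $p$ and $q$.
\end{lemma}

\begin{proof}
A path of length $w$ in $T_i$ ends at two leaves, and its first and last edges differ. This proves the first claim.

The second is clear unless, say, $\delta_0(p,q)=w$. Then $r\geq2$, so no $0$-side has the same endpoints as a $1$-side. Hence neither $p$ nor $q$ lies on a bigon of $W_1$. The path between them in $T_1$ therefore extends at both ends, and $\delta_1(p,q)\leq w-2$.
\end{proof}

\subsection{Branches and walls}

Let $\hat F$ be the universal cover of the component of $F$ containing $U$, and let $\hat\Sigma$ be the pullback of this cover under $h$. So $\hat\Sigma$ consists of two copies of $\hat F$ glued along $\hat L=\partial\hat F$.

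Fix a lift $\hat U$ of $U$, with its own copies of the sides and ports. Since $\hat F$ is simply connected, each side $c$ cuts off a subsurface $\hat A_c$ not containing $\hat U$. Call $\hat A_c$ the {\bf branch} at $c$, and $\omega_c=\hat A_c\cap\hat L$ the {\bf wall} of $c$. Different branches of $\hat U$ meet only at corners.

The lift of $\kappa$ over $\hat U$ cuts $\hat\Sigma$ into two {\bf halves}, $H_0(\hat U)$ and $H_1(\hat U)$. One obtains $H_i(\hat U)$ from $W_i$ by slitting it open along each $i$-side $c$, attaching one copy of $\hat A_c$ to each lip of the slit, and gluing the two copies along $\omega_c$.

\begin{lemma}\label{L:Wall}
A path in $H_i(\hat U)$ from the port $p$ to the port $q$ crosses $\hat L$ at least $\delta_i(p,q)$ times.
\end{lemma}

\begin{proof}
If the side $c$ separates $p$ from $q$ in $W_i$, then, by the description above, $\omega_c$ separates them in $H_i(\hat U)$.
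\end{proof}

Call a loop $\gamma$ in $\Sigma_F$ {\bf taut} if it misses the corners, is transverse to $\kappa$, and has the following property: no subpath joining two different points of $\gamma^{-1}(\kappa)$ both misses $L$ and lifts to a path in $\hat\Sigma$ with its two ends on the same port.

Every loop is homotopic in $\Sigma_F$ to a taut loop of the same complexity. Indeed, a forbidden subpath lifts into one copy of the interior of $\hat F$, which is simply connected. So it is homotopic into the port in the complement of $L$, and pushing it off the port reduces the number of intersections with $\kappa$.

\begin{lemma}\label{L:Pocket}
Suppose the port $p$ and the side $c$ bound a bigon of $W_i$. Let $\beta$ be a lift of a proper subpath of a taut loop. Suppose that $\beta$ starts on the port $p$ of $\hat U$, heading into $H_i(\hat U)$, and ends on a port of a lift $\hat U'$ that does not lie in $\hat A_c$. Then $\beta$ crosses $\omega_c$.
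\end{lemma}

\begin{proof}
Let $P$ be the union of the bigon and the copy of $\hat A_c$ attached to it. The frontier of $P$ in $\hat\Sigma$ is $p\cup\omega_c$, and its interior misses $\hat L$. The path $\beta$ enters the interior of $P$ and does not end there. By tautness, its first return to the frontier is not on $p$.
\end{proof}

\section{Plumbing respects essence up to a threshold}\label{S:Main}

Cutting a cap for $F$ along $V$ gives pieces that extend to disks for the factors. If all of these disks were $\partial$-essential, then Lemma \ref{L:Ports} and a count would finish the proof. The difficulty lies with the other pieces, whose complexity is not controlled by $n$. For an ordinary sum it is enough that each piece has complexity at least 2, as in \cite{essence}, but now a cut can cost as much as $2w-2$. We therefore gather these pieces into clusters. A cluster adjacent to just one essential piece is absorbed into that piece (Lemma \ref{L:Absorb}). Every other cluster pays for itself (Lemma \ref{L:Connector}).

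\begin{theorem}\label{T:Decompose}
Let $F$ be a disk sum of $F_0$ and $F_1$ of width at most $w$, where $w\geq2$, and let $\gamma$ be a $\partial$-essential singular cap for $F$. Then there are $\partial$-essential singular caps $\gamma_1,\dots,\gamma_e$, with $e\geq1$, each for $F_0$ or $F_1$, such that:
\begin{enumerate}
\item $h\gamma$ is a product of conjugates of $h\gamma_1,\dots,h\gamma_e$ in $\pi_1(F)$;
\item $|\gamma_1|+\dots+|\gamma_e|\leq|\gamma|+(e-1)(2w-2)$;
\item if $e\geq2$, then two of the $\gamma_j$ have total complexity at most $|\gamma|+2w$.
\end{enumerate}
\end{theorem}

\subsection{Pieces and clusters}

We may assume that $\gamma$ is taut. Extend it to a map $f:D^2\to M\cut F$ transverse to $V$. Since $V$ is a two-sided disk, we may assume that $f^{-1}(V)$ contains no circles. Call its arcs {\bf seams}. They cut $D^2$ into {\bf pieces}, and a piece has {\bf type} $i$ if $f$ maps it into $X_i$. If there are no seams, then $\gamma$ is a singular cap for one factor and the theorem holds with $e=1$. So assume that there are seams. If $f$ sends the ends of a seam $\alpha$ to the ports $p$ and $q$, write $\delta_i(\alpha)=\delta_i(p,q)$.

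Extend $h\gamma:\partial D^2\to F$ to a map $g$ that sends each seam into $U$. If $E$ is a piece of type $i$, then $g|\partial E$ is a loop in $F_i$. Call $E$ {\bf essential} if this loop is not null-homotopic in $F_i$. Extend $g$ over each inessential piece of type $i$, with values in $F_i$. This shows that
\begin{equation}\label{E:Product}
h\gamma\text{ is a product of conjugates of the loops }g|\partial E,\ E\text{ essential}.
\end{equation}
In particular, the number $e$ of essential pieces is positive.

A {\bf cluster} is a component $K$ of the union of the inessential pieces. It is a disk whose frontier in $D^2$ consists of $t(K)\geq1$ seams, each shared with an essential piece. The map $g|K$ lifts to a map $\hat g:K\to\hat F$, and this determines a lift to $\hat\Sigma$ of the restriction of $\gamma$ to $K\cap\partial D^2$. Each seam $\alpha\subset K$ is sent by $\hat g$ into a lift $\hat U_\alpha$ of $U$.

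A cluster with $t(K)=1$ is a {\bf tail}. For an essential piece $E$, let $E^+$ be the union of $E$ and the tails adjacent to it. For any union $K$ of pieces, let $|K|$ be the number of times that $\gamma$ crosses $L$ along $K\cap\partial D^2$.

\begin{lemma}\label{L:Absorb}
Let $E$ be an essential piece of type $i$. There is a singular cap $\gamma_E$ for $F_i$ such that $h\gamma_E$ is freely homotopic in $F_i$ to $g|\partial E$ and
\[|\gamma_E|\leq|E^+|+\sum_\alpha\delta_{1-i}(\alpha),\]
where $\alpha$ runs over the seams in the frontier of $E^+$.
\end{lemma}

\begin{proof}
Say $i=0$, and recall (\ref{E:Factor}). We form $\gamma_E$ from $f|\partial E$ by replacing each seam $\alpha$ of $E$ with a path $\beta_\alpha$ in $\Sigma_{F_0}$ such that, rel endpoints,
\begin{enumerate}
\item[(i)] $\beta_\alpha$ is homotopic to $f|\alpha$ in $X_0\cup_VB$, and
\item[(ii)] $h\beta_\alpha$ is homotopic to $g|\alpha$ in $F_0$.
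\end{enumerate}
If $\alpha$ is in the frontier of $E^+$, take $\beta_\alpha$ to be a path in $W_1$ of complexity $\delta_1(\alpha)$. It remains to find $\beta_\alpha$ with $|\beta_\alpha|\leq|K|$ when $\alpha$ is the frontier of a tail $K$.

Let $\hat F_0$ be the component of the preimage of $F_0$ that contains $\hat U_\alpha$. It is simply connected. Let $\hat S_0$ be the part of $\hat\Sigma$ that lies over both $S_0$ and $\hat F_0$. The complement of $\hat S_0$ in $\hat\Sigma$ is the disjoint union of the interiors of the halves $H_1(\hat U)$, for $\hat U\subset\hat F_0$.

Say that a piece in $K$ is {\it kept} if it has type $0$ and $\hat g$ maps it into $\hat F_0$. The lift of $\gamma$ along the arc $K\cap\partial D^2$ begins and ends on $\partial\hat S_0$. Apart from its endpoints, it lies in $\hat S_0$ exactly along the kept pieces. Each of the remaining subpaths runs through a single half $H_1(\hat U)$, from some port $p$ to some port $q$. Replace it with a path in $W_1$ that has the same endpoints and complexity $\delta_1(p,q)$. After projecting, we have a path $\beta_\alpha$ in $S_0\cup W_1=\Sigma_{F_0}$, and $|\beta_\alpha|\leq|K|$ by Lemma \ref{L:Wall}.

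By construction, $h\beta_\alpha$ lifts to a path in $\hat F_0$ with the same endpoints as $\hat g|\alpha$. This gives (ii). For (i), define a map $K\to X_0\cup_VB$ by using $f$ on $\alpha$ and on the kept pieces, and $\beta_\alpha$ on $K\cap\partial D^2$. What remains of $K$ is a union of disks whose boundaries are sent into $V\cup W_1=\partial B$, so the map extends over them.
\end{proof}

A {\bf connector} is either a cluster with $t(K)\geq2$ or a seam between two essential pieces. In the second case we put $t(K)=2$ and $|K|=0$, and we list the seam twice as a frontier seam of $K$, once for each adjacent piece. If a frontier seam $\alpha$ of a connector borders an essential piece of type $i$, call $\mu(\alpha)=\delta_{1-i}(\alpha)$ its {\bf charge}. These are the terms of the sum in Lemma \ref{L:Absorb}.

\begin{lemma}\label{L:Connector}
The charges of a connector $K$ add up to at most $|K|+t(K)\,w-2$.
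\end{lemma}

\begin{proof}
If $K$ is a seam, this is Lemma \ref{L:Ports}. Let $K$ be a cluster. No charge exceeds $w$, and we must show that
\begin{equation}\label{E:Two}
|K|+\sum_\alpha\bigl(w-\mu(\alpha)\bigr)\geq2.
\end{equation}

Suppose that a frontier seam $\alpha$ has $\mu(\alpha)=w$, and let $j$ be the type of the piece of $K$ containing it, so that $\mu(\alpha)=\delta_j(\alpha)$. By Lemma \ref{L:Ports}, the ends of $\alpha$ lie on bigons of $W_j$ cut off by different sides $c$ and $c'$. From each end of $\alpha$, follow $\partial D^2$ through $K$ to the next frontier seam. The lifted paths start into $H_j(\hat U_\alpha)$. By Lemma \ref{L:Pocket}, the first one crosses $\omega_c$ unless $\hat A_c$ contains $\hat U_{\alpha'}$ for some frontier seam $\alpha'$. The same holds for the second path and $c'$.

First suppose that $\hat U_\alpha$ is the same for all frontier seams $\alpha$. If some charge equals $w$, we have just found two crossings, so $|K|\geq2$. Otherwise each of the $t(K)\geq2$ seams contributes at least 1 to (\ref{E:Two}).

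Now suppose that these lifts are not all the same. The lifts of the sides of $U$ cut $\hat F$ into regions, whose adjacency graph is a tree. Choose frontier seams $\alpha$ and $\alpha'$ for which $\hat U_\alpha$ and $\hat U_{\alpha'}$ are farthest apart in this tree. Then the lift belonging to any frontier seam either equals $\hat U_\alpha$ or lies in the branch of $\hat U_\alpha$ that contains $\hat U_{\alpha'}$. Hence either $\mu(\alpha)\leq w-1$, or there is a crossing in a branch of $\hat U_\alpha$ that does not contain $\hat U_{\alpha'}$. The same is true with $\alpha$ and $\alpha'$ exchanged. Two branches arising in this way are disjoint, so $\alpha$ and $\alpha'$ make separate contributions to (\ref{E:Two}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Decompose}]
Let $\gamma_1,\dots,\gamma_e$ be the loops $\gamma_E$ from Lemma \ref{L:Absorb}. They are $\partial$-essential, and (1) follows from (\ref{E:Product}).

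The regions $E^+$ and the connectors are the vertices of a bipartite tree, in which a connector $K$ has valence $t(K)$. Counting edges gives $\sum_K(t(K)-1)=e-1$. For $t\geq2$ and $w\geq2$ we have
\[(t-1)(2w-2)-(tw-2)=(t-2)(w-2)\geq0.\]
Lemmas \ref{L:Absorb} and \ref{L:Connector} therefore give
\[\sum_E|\gamma_E|\leq\sum_E|E^+|+\sum_K\Bigl(|K|+(t(K)-1)(2w-2)\Bigr)=|\gamma|+(e-1)(2w-2).\]
This is (2). If $e\geq2$, the tree has two leaves, and neither is a connector. Each leaf $E^+$ has one frontier seam, so $|\gamma_E|\leq|E^+|+w$. Adding these two inequalities gives (3).
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{T:Disk}
Let $F$ be a disk sum of $F_0$ and $F_1$ of width at most $w$, where $w\geq2$, and let $n=\min_i\ess(F_i)$. If $n\geq2w-2$, then $\ess(F)\geq n$. Otherwise, $\ess(F)\geq2(n-w)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:Decompose} to the boundary $\gamma$ of any $\partial$-essential cap for $F$. By Lemma \ref{L:Loop}, each $|\gamma_j|\geq n$, so (2) gives
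\begin{equation}\label{E:Count}
|\gamma|\geq n+(e-1)(n-2w+2).
\end{equation}
This proves the first claim. If $n<2w-2$, then either $e=1$ and $|\gamma|\geq n\geq2(n-w)$, or (3) gives $|\gamma|\geq2n-2w$.
\end{proof}

By Proposition \ref{P:Width}, for a twisted Murasugi sum we may take $w=d+2$ or $w=\max\{r,2\}$. These two choices give the next two statements.

\begin{theorem}\label{T:Main}
Let $F=F_0\tw F_1$ be a twisted Murasugi sum of diameter $d$ in any 3-manifold, and let $n=\min_{i}\ess(F_i)$. If $n\geq2d+2$, then $\ess(F)\geq n$. Otherwise, $\ess(F)\geq\max\{0,2(n-d-2)\}$.
\end{theorem}

\begin{cor}\label{C:Question}
If $F=F_0\tw F_1$ is a twisted Murasugi sum of $\pi_1$-essential surfaces with complexity $2r$, and $n=\min_i\ess(F_i)\geq2r-2$, then $\ess(F)\geq n$.
\end{cor}

The example in \cite[Remark 5.16]{essence} has $n=2r-3$ and $\ess(F)=n-1$, so the threshold in Corollary \ref{C:Question} cannot be lowered.

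\begin{cor}\label{C:Gap}
Let $F=F_0*F_1$ be a Murasugi sum with $n=\min_i\ess(F_i)\geq2$. If a $\partial$-essential cap for $F$ has complexity $k<2n-2$, then its boundary is freely homotopic in $F$ to a singular cap for $F_0$ or $F_1$ of complexity at most $k$.
\end{cor}

\begin{proof}
Take $w=2$. Then (\ref{E:Count}) forces $e=1$, and we apply (1) and (2) of Theorem \ref{T:Decompose}.
\end{proof}

\section{The bounds are sharp}\label{S:Sharp}

In this section $M=S^3$. We first build factors that have prescribed caps and no simpler ones.

\subsection{Surfaces with prescribed caps}

Let $\Delta$ be a union of disjoint caps for $F$, and let $Y$ be the result of cutting $S^3\cut F$ along $\Delta$. Each cap leaves two disks on $\partial Y$, its {\bf scars}. The scars and the arcs of $L$ between them are the vertices and edges of a graph $G\subset\partial Y$. The following is a standard outermost disk argument.

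\begin{lemma}\label{L:Wave}
Suppose that $\partial Y$ is incompressible in $Y$. Suppose that $G$ has a subgraph $G'$, containing all vertices and all loop edges, in which every vertex has valence at least $n\geq2$ and every face has positive genus. Then every cap for $F$ has complexity at least $n$.
\end{lemma}

\begin{proof}
No cycle of $G'$ lies in a disk in $\partial Y$, since it would enclose a planar face. Consider a scar $v$ inside a disk $R\subset\partial Y$, and $n$ non-backtracking walks in $G'$ that leave $v$ along different edges. These walks must all leave $R$, and until then they meet only at $v$.

Suppose that some cap $D$ has $|\partial D|<n$. Choose it so that $\partial D\cap\partial\Delta$ is as small as possible and $D\cap\Delta$ contains no circles. Then $\partial D$ and $\partial\Delta$ form no bigon in $\Sigma_F$. Indeed, an arc of $L$ in an innermost bigon cannot have both ends on $\partial\Delta$, as it would be a loop edge lying in a disk. So pushing $\partial D$ across the bigon would not increase $|\partial D|$.

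If $D$ misses $\Delta$, then $\partial D$ bounds a disk in $\partial Y$. This disk contains a scar, because $\partial D$ is essential in $\Sigma_F$. The walks from that scar show that $|\partial D|\geq n$.

Otherwise $D$ has two outermost subdisks. The boundary of each consists of an arc $\beta\subset\partial D$ and an arc in a scar $v_0$, and it bounds a disk in $\partial Y$. Let $R$ be the union of this disk with $v_0$. As there are no bigons, $R$ contains another scar $v$. At most one of the $n$ walks from $v$ reaches $v_0$ within $R$, and the others cross $\beta$. Hence $|\partial D|\geq2(n-1)\geq n$. Both cases contradict the choice of $D$.
\end{proof}

Now fix disks $U$ and $V$ in $S^3$ as in Definition \ref{D:DiskSum}, with no surface yet attached to $U$. Both $N_0$ and $N_1$ are balls.

\begin{definition}
A {\bf pattern} for $F_i$ consists of:
\begin{itemize}
\item disjoint properly embedded arcs in $W_{1-i}$ with endpoints in distinct ports, such that each arc crosses each side at most once, and at most one side meets more than one arc;
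\item a pairing of these endpoints, with an integer {\bf weight} $\geq0$ for each pair;
\item an integer $z\geq2$.
\end{itemize}
The arcs and pairs link up into {\bf cycles}. The {\bf length} of a cycle is the sum of its weights plus the number of times its arcs cross sides. We require all lengths to be at least 2.
\end{definition}

\begin{prop}\label{P:Realize}
Given a pattern, there is a surface $F_i=U\cup A_i$, with $A_i\subset N_i$, that has the following disjoint $\partial$-essential caps:
\begin{enumerate}
\item one for each cycle, whose boundary consists of the arcs of the cycle together with paths in $S_i$ that join the paired endpoints and whose complexities are the weights;
\item one of complexity $z$ whose boundary lies in $S_i$.
\end{enumerate}
Each of the paths in (1) runs once over a band of $A_i$ that no other path uses. Moreover, $\ess(F_i)$ is the least of $z$ and the lengths of the cycles.
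\end{prop}

\begin{proof}
Begin by attaching a thin bigon to $U$ along each $i$-side. Orient $\kappa$. From each endpoint of the pattern, run an arc in $S_i$ alongside $\kappa$ to a point of the link near the next corner. These arcs are disjoint, since the ports are distinct. For each pair, attach a band at the two resulting points, and join the two arcs by a path running once along the band. Twist the band so that the number of times this path crosses the link is the weight. Attach one more band with its feet side by side, carrying a circle of complexity $z$. We now have disjoint circles $C_1,\dots,C_s$ in $\Sigma_{F_i}$. Each runs once over a band that the others miss, so each is homotopically nontrivial in $F_i$.

Next, the circles and corners cut the part of $\partial F_i$ in $S_i$ into arcs and circles. At one point of each, take a boundary sum with a punctured torus. This adds genus to the regions of $\Sigma_{F_i}\setminus(\partial F_i\cup\bigcup C_j)$ on both sides of that point.

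We claim that every region gains genus. A region inside $S_i$ has part of $\partial F_i$ on its boundary, since each $C_j$ crosses $\partial F_i$. Consider a component of $W_{1-i}$ cut along the sides and arcs. If it missed $\kappa$, it would be a polygon exhibiting two sides that each meet two arcs. So it meets $\kappa$ in an arc. This arc has a corner at one end, because no port contains two endpoints. There the region follows the link into $S_i$. This proves the claim.

Attach abstract 2-handles to a regular neighborhood of $F_i$ along the circles $C_j$. Each cancels the 1-handle of a band, so the result is a handlebody $H$, of some genus $g\geq2$. By a theorem of Myers \cite[Theorem 1.1]{myers}, a 3-ball contains $g$ disjoint properly embedded arcs whose exterior has incompressible boundary. Hence $H$ has an orientation-preserving embedding in $S^3$ whose exterior $Y$ has incompressible boundary. Use this to re-embed $F_i$. The cores of the 2-handles are now caps that cut $S^3\cut F_i$ into $Y$. Lemma \ref{L:Wave}, with $G'=G$, gives the value of $\ess(F_i)$.

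Finally, isotope a neighborhood of $U$ back to its original position. The ball $N_{1-i}$ is a collar of $W_{1-i}$ in $S^3\cut U$, so we can push $A_i$ off it.
\end{proof}

Given patterns for both $F_0$ and $F_1$, the union $F=F_0\cup F_1$ is a disk sum along $U$ and $V$. If these disks come from Definition \ref{D:Twisted}, it is a twisted Murasugi sum. The caps in (2) are also $\partial$-essential caps for $F$.

\subsection{Equality in the main theorem}

\begin{theorem}\label{T:Sharp}
For all $d\geq0$ and $n\geq2$, equality holds in Theorem \ref{T:Main} for some twisted Murasugi sum in $S^3$ of diameter $d$ with $\ess(F_0)=\ess(F_1)=n$.
\end{theorem}

\begin{proof}
If $n\geq2d+2$, take any twisted disk $U$ of diameter $d$, and use patterns with no arcs and $z=n$. Then $\ess(F_i)=n$ and $\ess(F)\leq n$.

Suppose that $n\leq2d+1$, so $d\geq1$. Let $T$ be a tree with six legs of length $\lfloor d/2\rfloor$. For even $d$, the legs leave a single vertex. For odd $d$, three leave each end of a central edge. (For $d=1$ the legs have length zero.) Then $T$ has diameter $d$. Form a pinched disk in $Q$ according to $T$, and choose which strand goes up at each pinch point.

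Choose points $x_1,x_2,x_3,y_3,y_2,y_1$ in this cyclic order around the pinched disk, one on the last flat disk of each leg. For odd $d$, let the central edge separate the $x_j$ from the $y_j$. By inserting enough corners, we obtain a twisted disk $U$ in which:
\begin{itemize}
\item no side passes more than one pinch point;
\item the six points lie along six different sides that pass no pinch point;
\item these are $1$-sides for $x_1,y_1,x_2$ and $0$-sides for $y_2,x_3,y_3$.
\end{itemize}
The six points lie in distinct ports. The path from $x_j$ to $y_j$ in the proof of Proposition \ref{P:Width} crosses no side twice, so it computes $\delta_i$:
\[\begin{array}{c|ccc}
&(x_1,y_1)&(x_2,y_2)&(x_3,y_3)\\\hline
\delta_0&d&d+1&d+2\\
\delta_1&d+2&d+1&d
\end{array}\]
In each of $W_0$ and $W_1$, join $x_j$ to $y_j$ for $j=1,2,3$ by disjoint arcs that cross as few sides as possible. Only a side at the central edge can meet more than one of them.

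Put $m=\max\{0,n-d-2\}$, and complete these arcs to patterns with $z=n$ as follows.
\begin{itemize}
\item For $F_0$, whose arcs lie in $W_1$, pair $x_1$ with $y_1$, with weight $m$. Pair $x_2$ with $x_3$ and $y_2$ with $y_3$, with weight $0$.
\item For $F_1$, whose arcs lie in $W_0$, pair $x_3$ with $y_3$, with weight $m$. Pair $x_1$ with $x_2$ and $y_1$ with $y_2$, with weight $0$.
\end{itemize}
Each pattern has two cycles, of lengths $d+2+m\geq n$ and $2d+1\geq n$. Proposition \ref{P:Realize} gives factors with $\ess(F_0)=\ess(F_1)=n$.

By (\ref{E:Factor}), we may identify $S^3\cut F_i$ with $X_i$, taking $W_{1-i}$ to $V$. The four caps that belong to the cycles then fit together in a chain, along three arcs of $V$, to form a disk in $S^3\cut F$. Its boundary $\gamma$ consists of the six paths in $S_0$ and $S_1$, in the order
\[x_1\to y_1\to y_2\to y_3\to x_3\to x_2\to x_1.\]
Thus $|\gamma|=2m$. Since $\gamma$ runs exactly once over a band of $F$, it is $\partial$-essential. Hence $\ess(F)\leq2m$, and Theorem \ref{T:Main} gives equality.
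\end{proof}

\begin{rem}
When $d+2\leq n\leq2d+1$, Theorem \ref{T:Main} shows that no other position of these sums has diameter less than $d$. The case $d=1$, $n=3$ is a sum of two surfaces of essence 3, along a disk with a single pinch point, which is not $\pi_1$-injective.
\end{rem}

\subsection{No upper bound}

\begin{theorem}\label{T:NoUpper}
For all integers $k\geq n\geq2$ there is a Murasugi sum $F=F_0*F_1$ in $S^3$ with $\ess(F_0)=\ess(F_1)=n$ and $\ess(F)=k$.
\end{theorem}

\begin{proof}
Let $U$ have $4k$ sides and no pinch points, so that each port runs along one side. To build $F_i$, number the ports cyclically so that the even ones run along $(1-i)$-sides. For $j=1,\dots,k$, join port $4j-1$ to port $4j+1$ by an arc in $W_{1-i}$ that crosses no side. Choose the pairing and weights so that there is a single cycle, of length $n$, and take $z=k$. Proposition \ref{P:Realize} gives $\ess(F_i)=n$ and $\ess(F)\leq k$.

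Isotope the cap of complexity $n$ off $W_{1-i}$, by pushing its $j$th arc across port $4j$ and slightly into $S_i$. It becomes a cap for $F$ of complexity $n+2k$. Let $\Delta$ consist of these two caps, the two caps of complexity $k$, and $V$. Then $Y$ is the disjoint union of the two exteriors from the proof of Proposition \ref{P:Realize}, so its boundary is incompressible.

Each push creates two short edges of $G$, which join a scar of the pushed cap to a scar of $V$ and have a rectangular face between them. Every other edge carries one of the punctured tori. The face on the other side of a short edge follows port $4j\pm1$ to the next corner, where it meets such an edge. So every face except the rectangles has positive genus. Let $G'$ be obtained by deleting one short edge from each rectangle. All its faces have positive genus, and all its vertices have valence at least $k$. Lemma \ref{L:Wave} gives $\ess(F)\geq k$.
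\end{proof}

Theorems \ref{T:Main} and \ref{T:Sharp} determine the optimal bound in terms of $d$ and the smaller essence. Below the threshold, knowing that the other factor has much larger essence might give more, and we have not settled this.

\begin{question}
For $n_0\leq2d+1$ and $n_1>n_0$, what is the least possible essence of a twisted Murasugi sum of diameter $d$ whose factors have essences $n_0$ and $n_1$?
\end{question}

\end{document}
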